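\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\re}{Re}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[The DGG Lemma on graphs via the Schwarz Lemma]{The Davies-Gaffney-Grigor'yan Lemma on Graphs via the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the Davies-Gaffney-Grigor'yan Lemma on graphs, due to Bauer, Hua and Yau, from one application of the Schwarz Lemma. The proof needs no weight function and no integral maximum principle, and it gives the sharp exponent.
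\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
On a manifold, the amount of heat that passes from one set to another is controlled by the Davies-Gaffney-Grigor'yan (DGG) Lemma \cite{Gaf59,Dav92,Gri94}.

\begin{lemma}[Davies-Gaffney-Grigor'yan]
Denote by $p_t$ the minimal heat kernel of a complete Riemannian manifold and by $\mu$ the bottom of the spectrum of $-\Delta$. If $B_1,B_2$ are measurable and $t>0$, then
\[
\int_{B_1}\int_{B_2}p_t(x,y)\,dx\,dy\le \sqrt{\mathrm{vol}(B_1)\mathrm{vol}(B_2)}\,\exp\left(-\mu t-\frac{d^2(B_1,B_2)}{4t}\right).
\]
\end{lemma}

On a graph the Gaussian factor is too small for short times. The work of Davies, Pang and Delmotte \cite{Dav93,Pan93,Del99} shows that the appropriate exponent is
\begin{equation}\label{e:zeta}
\zeta(t,d)=d\arcsinh\left(\frac dt\right)-\sqrt{d^2+t^2}+t=\int_0^d\arcsinh\left(\frac rt\right)dr .
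\end{equation}
Bauer, Hua and Yau \cite{BHY15} proved a DGG Lemma on graphs in terms of $\zeta$. They established an integral maximum principle and constructed a time-dependent weight to which it applies.

Later they found a shorter proof of a sharp estimate \cite{BHY17}. It is the simplest earlier proof that we know of, and it underlies the extensions to simplicial complexes and magnetic Schr\"odinger operators in \cite{HL17,BK26}. One weights the $\ell^2$-norm of a solution by an exponential of the distance, differentiates in time, and applies Green's formula and a discrete product rule. The error term is estimated edge by edge, the resulting differential inequality is integrated, and the weight is optimized. Davies' method of conjugating the Laplacian by an exponential \cite{Dav93} rests on the same computation.

In this paper we show that this computation can be omitted. On a finite graph, the heat that passes from $B_1$ to $B_2$ is an exponential sum in $t$ with a zero of order at least $d(B_1,B_2)$ at $t=0$. A change of variable makes it a bounded holomorphic function on a half-plane, and the Schwarz Lemma for this function is the DGG Lemma.

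\subsection{Main results and organization of the paper}
The notation is explained in Section \ref{s:setting}. Our aim is to prove the following statement, which is \cite[Theorem 1.1]{BHY15}.

\begin{thm}[Bauer-Hua-Yau]\label{thm:BHY}
Let $p_t$ be the minimal heat kernel of an infinite graph $G$ with measure $m$. For every $0<\gamma<1$ there is $\alpha=\alpha(\gamma)\ge1$ such that, for all $B_1,B_2\subset V$ and $t\ge0$,
\begin{multline}\label{e:BHY1}
\sum_{x\in B_1}\sum_{y\in B_2}p_t(x,y)m(x)m(y)\\
\le\sqrt{m(B_1)m(B_2)}\,e^{-(1-\gamma)\mu t}\exp\bigl(-\zeta(\alpha D_mt+1,d(B_1,B_2))\bigr).
\end{multline}
In addition, corresponding to $\gamma=1$,
\begin{multline}\label{e:BHY2}
\sum_{x\in B_1}\sum_{y\in B_2}p_t(x,y)m(x)m(y)\\
\le\sqrt{m(B_1)m(B_2)}\,\exp\left(-\tfrac12\zeta(D_mt,d(B_1,B_2))\right).
\end{multline}
\end{thm}

We obtain both inequalities, with $\alpha=1$, from one stronger estimate.

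\begin{thm}\label{thm:main}
Let $\kappa>0$ be such that the spectrum of $-\Delta$ lies in $[\mu,\mu+2\kappa]$; the value $\kappa=D_m$ is always admissible. Then, for all $B_1,B_2\subset V$ and $t>0$,
\[
\sum_{x\in B_1}\sum_{y\in B_2}p_t(x,y)m(x)m(y)\le\sqrt{m(B_1)m(B_2)}\,\exp\bigl(-\mu t-\zeta(\kappa t,d(B_1,B_2))\bigr).
\]
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item For $\kappa=D_m$, Theorem \ref{thm:main} is the sharp estimate of \cite{BHY17} for the intrinsic metric $d/\sqrt{D_m}$. One may also take $\kappa=D_m-\mu/2$, which is slightly better if $\mu>0$, but our contribution is the proof. The result of \cite{BHY17} also covers unbounded Laplacians. These lie outside Theorem \ref{thm:BHY} and are not treated here.

\item The use of complex time is inspired by Coulhon and Sikora \cite[Section 2]{CS08}. They multiply a bounded holomorphic function by $e^{c/z}$ and apply the Phragm\'en-Lindel\"of theorem. Their argument improves a Gaussian bound that is already known for real times. Ours needs no prior off-diagonal bound.

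\item That the heat kernel of a graph vanishes to order $d(x,y)$ at $t=0$ is well known, see \cite{KLMST}. Combining the finite range of an operator with the location of its spectrum is the idea behind Carne's bound \cite{Car85}. It is also how polynomial approximation of the matrix exponential, as in \cite{HoL97}, yields off-diagonal decay. There one has to construct an approximating polynomial and estimate its error, a step that does not occur here.
\end{enumerate}
\end{rem}

Section \ref{s:DGG} contains the complete proof of both theorems. In Section \ref{s:appl} we record two consequences, a Gaussian bound and a version for arbitrary bounded self-adjoint operators.

\subsection{Setting}\label{s:setting}
We keep the notation of \cite{BHY15}. The graph $G=(V,E)$ is connected and locally finite, and $d$ is its combinatorial distance. The edge weights satisfy $\mu_{xy}=\mu_{yx}\ge0$, with strict inequality exactly when $x$ and $y$ are adjacent. A function $m:V\to(0,\infty)$ defines the space $\ell^2(V,m)$, with inner product $(f,g)=\sum_xf(x)g(x)m(x)$. Put
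\[
\Delta f(x)=\frac1{m(x)}\sum_{y\in V}\mu_{xy}(f(y)-f(x)),\qquad D_m=\sup_{x\in V}\frac1{m(x)}\sum_{y\in V}\mu_{xy}.
\]
As the statement of Theorem \ref{thm:BHY} presupposes, $D_m$ is finite. For finitely supported $f$ we have
\[
0\le(-\Delta f,f)=\frac12\sum_{x,y}\mu_{xy}(f(x)-f(y))^2\le\sum_{x,y}\mu_{xy}\bigl(f(x)^2+f(y)^2\bigr)\le2D_m\|f\|^2 .
\]
Hence $-\Delta$ is a bounded self-adjoint operator with spectrum in $[\mu,2D_m]$, where $\mu\ge0$ denotes the bottom of the spectrum. In particular $\kappa=D_m$ is admissible in Theorem \ref{thm:main}.

The sets $B_1,B_2$ are taken to be nonempty, since otherwise there is nothing to prove. At $t=0$ we read \eqref{e:zeta} as a limit, so $\zeta(0,0)=0$ and $\zeta(0,d)=\infty$ for $d>0$.

\section{The Davies-Gaffney-Grigor'yan Lemma}\label{s:DGG}

We first recall how the heat kernel is defined.

\begin{defi}
For a finite set $\Omega\subset V$, the Dirichlet Laplacian acts on functions supported in $\Omega$ by $\Delta_\Omega f=\one_\Omega\Delta f$. Let $\{\phi_k\}$ be an orthonormal basis of eigenfunctions of $-\Delta_\Omega$, with eigenvalues $\lambda_k$, and set
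\[
p_t(x,y,\Omega)=\sum_ke^{-\lambda_kt}\phi_k(x)\phi_k(y).
\]
These Dirichlet heat kernels are nonnegative. The minimal heat kernel $p_t(x,y)$ is their pointwise limit along an exhaustion of $V$ by finite sets.
\end{defi}

Our only tool is the Schwarz Lemma for a multiple zero: if $H$ is holomorphic on the half-plane $\re u>0$, satisfies $|H|\le C$ there, and vanishes to order at least $d$ at $u=1$, then
\begin{equation}\label{e:Schwarz}
|H(u)|\le C\left|\frac{u-1}{u+1}\right|^d .
\end{equation}
(The variable $w=\frac{u-1}{u+1}$ ranges over the unit disc. Apply the maximum modulus principle to $H/w^d$ on $|w|\le r$ and let $r\to1$.)

\begin{lemma}\label{l:key}
Let $F(z)=\sum_kc_ke^{-\theta_kz}$ be a finite sum with $0\le\theta_k\le2$, and let $d\ge0$ be an integer. If $F$ vanishes to order at least $d$ at $z=0$, then
\[
|F(s)|\le e^{-\zeta(s,d)}\sum_k|c_k|\qquad\text{for all }s>0 .
\]
\end{lemma}

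\begin{proof}
The case $d=0$ is clear, so let $d\ge1$. For $\re u>0$ put
\begin{equation}\label{e:H}
H(u)=e^{-d/u}F\left(\frac d2\Bigl(u-\frac1u\Bigr)\right)=\sum_kc_k\exp\left(-\frac d2\Bigl(\theta_ku+\frac{2-\theta_k}{u}\Bigr)\right).
\end{equation}
The first expression shows that $H$ vanishes to order at least $d$ at $u=1$. The second shows that $|H|\le C:=\sum_k|c_k|$, because $u$ and $1/u$ both have positive real part. Thus \eqref{e:Schwarz} holds.

Let $\tau=\arcsinh(d/s)$ and $u=\coth(\tau/2)$. Then
\[
\frac{u-1}{u+1}=e^{-\tau},\qquad u^{\pm1}=\frac{\cosh\tau\pm1}{\sinh\tau}=\frac{\sqrt{d^2+s^2}\pm s}{d}.
\]
In particular $\frac d2(u-\frac1u)=s$, and therefore
\[
|F(s)|=e^{d/u}|H(u)|\le C\exp\left(\sqrt{d^2+s^2}-s-d\tau\right)=Ce^{-\zeta(s,d)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a finite set $\Omega\subset V$ and put
\[
d=d(B_1,B_2),\qquad f_i=\one_{B_i\cap\Omega},\qquad A=(-\Delta_\Omega-\mu)/\kappa .
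\]
Since $\lambda_k=(-\Delta\phi_k,\phi_k)\in[\mu,\mu+2\kappa]$, the eigenvalues $\theta_k=(\lambda_k-\mu)/\kappa$ of $A$ lie in $[0,2]$. Let
\[
F(z)=\sum_kc_ke^{-\theta_kz},\qquad c_k=(f_1,\phi_k)(f_2,\phi_k).
\]
By the Cauchy-Schwarz inequality, $\sum_k|c_k|\le\|f_1\|\|f_2\|\le\sqrt{m(B_1)m(B_2)}$. Each application of $A$ enlarges the support of a function by at most one step, so
\[
F^{(n)}(0)=(-1)^n(A^nf_1,f_2)=0\qquad\text{for }0\le n<d .
\]
Lemma \ref{l:key} now gives
\[
\sum_{x\in B_1}\sum_{y\in B_2}p_t(x,y,\Omega)m(x)m(y)=e^{-\mu t}F(\kappa t)\le\sqrt{m(B_1)m(B_2)}\,e^{-\mu t-\zeta(\kappa t,d)}.
\]
Let $\Omega$ exhaust $V$ and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BHY}]
Let $d=d(B_1,B_2)$. The integral in \eqref{e:zeta} shows that $\zeta$ is nonnegative and nonincreasing in $t$. Hence
\[
\zeta(D_mt,d)\ge\zeta(D_mt+1,d)\qquad\text{and}\qquad\zeta(D_mt,d)\ge\tfrac12\zeta(D_mt,d).
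\]
As $\mu\ge0$, Theorem \ref{thm:main} with $\kappa=D_m$ implies \eqref{e:BHY1} with $\alpha=1$, and also \eqref{e:BHY2}, for every $t>0$. For $t=0$ the left-hand sides equal $m(B_1\cap B_2)$. This is zero if $d>0$, and it is at most $\sqrt{m(B_1)m(B_2)}$ if $d=0$, in which case $\zeta$ vanishes.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Gaussian estimates}
When the time is at least proportional to the distance, the estimate takes the same form as on manifolds.

\begin{coro}
Let $\kappa$ be as in Theorem \ref{thm:main}, let $\beta>0$ and put $c=\beta\arcsinh\frac1{\kappa\beta}$. If $t>0$ and $t\ge\beta\,d(B_1,B_2)$, then
\[
\sum_{x\in B_1}\sum_{y\in B_2}p_t(x,y)m(x)m(y)\le\sqrt{m(B_1)m(B_2)}\,\exp\left(-\mu t-c\,\frac{d^2(B_1,B_2)}{2t}\right).
\]
\end{coro}

\begin{proof}
Since $\arcsinh$ is concave on $[0,\infty)$ and vanishes at $0$, we have $\arcsinh\frac r{\kappa t}\ge\frac{cr}t$ for $0\le r\le t/\beta$. By \eqref{e:zeta}, $\zeta(\kappa t,d)\ge cd^2/(2t)$ for $d\le t/\beta$. Insert this into Theorem \ref{thm:main}.
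\end{proof}

\subsection{Other operators}
The signs of the matrix entries of $\Delta_\Omega$ played no role in the estimate of $F$. The same argument therefore applies to bounded magnetic Schr\"odinger operators and Hodge Laplacians, for which DGG Lemmas were obtained in \cite{HL17,BK26} by the weighted method. The general statement is as follows.

\begin{coro}
Let $L$ be a self-adjoint operator on a complex Hilbert space with spectrum in a bounded interval $[a,b]$, $a<b$, and let $d\ge0$ be an integer. If $(L^nf,g)=0$ for $0\le n<d$, then for all $t>0$
\[
|(e^{-tL}f,g)|\le\|f\|\|g\|\exp\left(-at-\zeta\Bigl(\frac{b-a}2\,t,\,d\Bigr)\right).
\]
\end{coro}

\begin{proof}
For $d=0$ this is the bound $\|e^{-tL}\|\le e^{-at}$. For $d\ge1$ put $A=2(L-a)/(b-a)$. The entire function $F(z)=(e^{-zA}f,g)$ vanishes to order at least $d$ at $0$. The first expression in \eqref{e:H} becomes
\[
H(u)=\Bigl(\exp\Bigl(-\tfrac d2\bigl(uA+u^{-1}(2-A)\bigr)\Bigr)f,\,g\Bigr).
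\]
The spectrum of $A$ lies in $[0,2]$, so $|H(u)|\le\|f\|\|g\|$ for $\re u>0$ by the spectral theorem. The rest of the proof of Lemma \ref{l:key} gives $|F(s)|\le\|f\|\|g\|e^{-\zeta(s,d)}$. Finally, $(e^{-tL}f,g)=e^{-at}F(s)$ for $s=(b-a)t/2$.
\end{proof}

\end{document}
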